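\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ent}{ent}

\title{Extremal Subgraphs of Paley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for all sufficiently large $q$, every largest triangle-free subgraph of the Paley graph $P_q$ is bipartite. More generally, if $H$ has chromatic number $r+1\ge3$ and a color-critical edge, then every largest $H$-free subgraph of $P_q$ is $r$-partite, and so is almost every $H$-free subgraph. The usual pseudorandomness conditions do not suffice for this: there are graphs with near-uniform degrees and codegrees, and with eigenvalues of optimal order, in which no largest triangle-free subgraph is bipartite.

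The main work is a study of the large cuts of $P_q$. We prove that a maximum $r$-cut has $(1-1/r)(q^2+q^{3/2})/4-o(q^{3/2})$ edges, and that each part of any nearly maximum $r$-cut contains linearly many common neighbors of every two vertices.
\end{abstract}

\section{Introduction}

Graphs that have many edges but avoid a fixed subgraph tend to have small chromatic number. The first results of this kind are the theorems of Mantel~\cite{Man} and Tur\'an~\cite{Tur}, by which the largest $K_{r+1}$-free graph on $n$ vertices is $r$-partite. A typical $K_{r+1}$-free graph is $r$-partite as well, as was shown by Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} for $r=2$ and by Kolaitis, Pr\"omel and Rothschild~\cite{KPR} in general. Call a graph \emph{edge-critical} if it has an edge whose deletion lowers its chromatic number. Simonovits~\cite{Sim} and Pr\"omel and Steger~\cite{PS} extended the two statements to all such graphs.

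\begin{theorem}\label{thm:classical}
Let $H$ be edge-critical with chromatic number $r+1\ge3$. For large $n$, every largest $H$-free subgraph of $K_n$ is $r$-partite. Moreover, the proportion of $H$-free subgraphs of $K_n$ that are $r$-partite tends to $1$.
\end{theorem}

Write $\ex(G,H)$ for the size of a largest $H$-free subgraph of a graph $G$, and $b_r(G)$ for the size of a largest $r$-partite subgraph. Here and below, subgraphs are spanning and size means number of edges. Erd\H{o}s~\cite{Erd} asked which host graphs, besides the complete ones, satisfy $\ex(G,K_3)=b_2(G)$.

Answers of two kinds are known. The first concerns very dense hosts. Balogh, Keevash and Sudakov~\cite{BKS} showed that, for large $n$, minimum degree $0.791n$ suffices, and that the constant cannot be lowered below $3/4$. Alon, Shapira and Sudakov~\cite{ASS} gave a minimum degree condition for every edge-critical $H$. The second kind concerns random hosts. The following result is due to Babai, Simonovits and Spencer~\cite{BSS} for $r=2$, and to Brightwell, Panagiotou and Steger~\cite{BPS} for all $r$.

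\begin{theorem}\label{thm:random}
Fix $r\ge2$. With probability tending to $1$, every largest $K_{r+1}$-free subgraph of the random graph $G_{n,1/2}$ is $r$-partite.
\end{theorem}

The result of~\cite{BPS} also covers polynomially small edge probabilities. DeMarco and Kahn~\cite{DK1,DK2} found the order of the threshold, and the sharp threshold for strictly $2$-balanced edge-critical graphs was determined by Hoshen and Samotij~\cite{HS} and by Hoshen, Samotij and Zhukovskii~\cite{HSZ}.

The standard explicit substitute for $G_{n,1/2}$ is the \emph{Paley graph} $P_q$. It is defined for each prime power $q\equiv1\pmod4$. Its vertex set is the field $\F_q$, and two vertices are adjacent if their difference is a non-zero square. Does Theorem~\ref{thm:random} hold for $P_q$? We know of no earlier answer, even for triangles.\footnote{We recall the triangle case as a question going back to~\cite{BSS}, but have not verified this attribution.} The general theory of pseudorandom graphs, see Sudakov, Szab\'o and Vu~\cite{SSV} and Conlon, Fox and Zhao~\cite{CFZ}, gives an approximate statement: a largest $H$-free subgraph of $P_q$ becomes $r$-partite after the deletion of $o(q^2)$ edges.

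We settle the question for all edge-critical graphs, with a linear margin.

\begin{theorem}\label{thm:main}
Let $H$ be edge-critical with chromatic number $r+1\ge3$, and let $q\equiv1\pmod4$ be a sufficiently large prime power. Then every $H$-free subgraph of $P_q$ with more than
\[
b_r(P_q)-\frac{q}{1000r^3}
\]
edges is $r$-partite. In particular, every largest $H$-free subgraph of $P_q$ is $r$-partite.
\end{theorem}

The order of the margin is best possible. Criticality is necessary, since otherwise any single edge can be added to an $r$-partite graph without creating $H$. The second half of Theorem~\ref{thm:classical} carries over too.

\begin{theorem}\label{thm:count}
Let $H$ be edge-critical with chromatic number $r+1\ge3$. There is $\gamma>0$ such that, for sufficiently large $q$, the proportion of $H$-free subgraphs of $P_q$ that are not $r$-partite is at most $e^{-\gamma q}$.
\end{theorem}

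One might hope to derive Theorem~\ref{thm:main} from the familiar estimates for the degrees, codegrees and eigenvalues of $P_q$. The next result rules this out.

\begin{proposition}\label{prop:example}
For infinitely many $n$ there is a graph $G$ on $n$ vertices with $\ex(G,K_3)>b_2(G)$ in which all degrees are $n/2+O(\sqrt n)$, all codegrees are $n/4+O(\sqrt n)$, and all adjacency eigenvalues but the largest have absolute value $O(\sqrt n)$.
\end{proposition}

We now describe the proof of Theorem~\ref{thm:main}. For a partition $\Pi=(V_1,\dots,V_r)$ of $\F_q$ and a graph $F$ on $\F_q$, let $e(F;\Pi)$ count the edges of $F$ that go \emph{across} $\Pi$, that is, join different parts. The \emph{gap} of $\Pi$ is
\[
\gap(\Pi):=b_r(P_q)-e(P_q;\Pi).
\]
A stability argument of the type used in~\cite{BSS,BPS} reduces the theorem to a statement about partitions of small gap. The obstacle is an edge $xy$ inside one part whose ends have no common neighbor in some other part. Such an edge can be added to the cut without creating $K_{r+1}$. Many partitions into equal parts admit such an edge, and we must show that those of small gap do not. For random graphs, this is done in~\cite{BPS} by proving that the near-optimal partitions lie close to one another, and then applying a correlation inequality. For $P_q$ we prove that their parts lie close to a fixed linear space, and then show that the sets close to this space meet every common neighborhood. The outcome is the following.

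\begin{theorem}\label{thm:cuts}
Fix $r\ge2$.
\begin{itemize}
\item[(a)] As $q\to\infty$, we have $b_r(P_q)=\left(1-\frac1r\right)\frac{q^2+q^{3/2}}4-o(q^{3/2})$.
\item[(b)] There is $\eps=\eps(r)>0$ such that the following holds for large $q$. If $\gap(\Pi)\le\eps q^{3/2}$, then any two vertices have at least $q/(300r^3)$ common neighbors in each part of $\Pi$.
\end{itemize}
\end{theorem}

Part (a) says that the eigenvalue bound for the maximum $r$-cut is correct to second order. By Theorem~\ref{thm:main}, the same formula gives $\ex(P_q,H)$. We prove it using parts of equal size, up to rounding. Since $P_q$ is self-complementary, it follows that the edge-isoperimetric constant of $P_q$ is $(q-\sqrt q)/4+o(\sqrt q)$. For prime $q$, Cramer et al.~\cite{CKSSV} had located this constant between $(q-\sqrt q)/4$ and $(q-1)/4$.

Part (b) rests on (a) and on the equidistribution of Jacobi sums. It is a deterministic counterpart of a theorem in~\cite{HSZ}, according to which the maximum cuts of a random graph split common neighborhoods almost evenly. We do not know whether the splitting is almost even in $P_q$. Our argument also uses that the edge density is $1/2$, and it leaves open the corresponding questions for higher power residues.

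\medskip
\noindent{\bf Outline of the Paper.}
Section~\ref{sec:prelim} lists the character sum estimates that we use and derives some elementary properties of $P_q$. In Section~\ref{sec:reduction} we attach a partition of gap $O(q)$ to every nearly extremal $H$-free subgraph. Theorem~\ref{thm:cuts} is proved in Section~\ref{sec:cuts}, and Theorems~\ref{thm:main} and~\ref{thm:count} in Section~\ref{sec:proofs}. Section~\ref{sec:example} contains the construction for Proposition~\ref{prop:example}.

\section{Preliminaries \& Notation}\label{sec:prelim}

Throughout, $r\ge2$ is fixed, $H$ is an edge-critical graph with $\ell$ vertices and chromatic number $r+1$, and
\[
c:=\frac1{300r^3}.
\]
We write $K_r(\ell)$ for the complete $r$-partite graph with classes of size $\ell$. Adding an edge inside one of its classes creates a copy of $H$. Asymptotic notation refers to $q\to\infty$ along any sequence of prime powers $q\equiv1\pmod4$. Implied constants may depend on all fixed parameters, and $q$ is always assumed to be large.

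Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. Note that $\chi(-1)=1$. We need two results on character sums. The first is a standard consequence of Weil's bound \cite[Theorem~5.41]{LN}.

\begin{lemma}\label{lem:weil}
Fix $k$. For any distinct $t_1,\dots,t_k\in\F_q$ and any $\sigma_1,\dots,\sigma_k\in\{\pm1\}$, the number of $a\in\F_q$ with $\chi(a+t_i)=\sigma_i$ for all $i$ is $2^{-k}q+O(\sqrt q)$.
\end{lemma}

For a character $\rho$ of the multiplicative group $\F_q^*$, define the normalized Jacobi sum
\begin{equation}\label{eq:jacobi}
\lambda_\rho:=q^{-1/2}\sum_{t\in\F_q^*}\rho(t)\chi(1-t).
\end{equation}
It is classical that $|\lambda_\rho|=1$ unless $\rho$ is trivial or equal to $\chi$. The equidistribution of these numbers follows from a theorem of Katz \cite[Theorem~9.5]{Katz}. We quote the explicit version of Lu, Zheng and Zheng \cite[(1.7)]{LZZ}.

\begin{theorem}\label{thm:jacobi}
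Let $A$ be an arc of the unit circle. Among the $q-3$ non-trivial characters $\rho\ne\chi$, the proportion with $\lambda_\rho\in A$ differs from $\mathrm{length}(A)/2\pi$ by at most $2q^{-1/4}$.
\end{theorem}

Functions on a finite set are regarded as complex vectors, and $\|\cdot\|$ is the Euclidean norm. Let $U$ be the real symmetric matrix with entries $U_{xy}=q^{-1/2}\chi(x-y)$, where $x,y\in\F_q$. Fix a non-trivial additive character $\psi$, and put $\psi_a(x):=\psi(ax)$. The quadratic Gauss sum equals $\pm\sqrt q$, so $U\psi_a=\pm\chi(a)\psi_a$, with a sign that does not depend on $a$. Hence $U\one=0$, and $U$ acts isometrically on the vectors orthogonal to the constant vector $\one$. We set
\[
L:=\{a\in\F_q: U\psi_a=-\psi_a\},\qquad \cE:=\mathrm{span}\big(\{\one\}\cup\{\psi_a:a\in L\}\big).
\]
The set $L$ consists either of the non-zero squares or of the non-squares. In particular $L=-L$ and $0\notin L$. For $V\subseteq\F_q$ with $|V|=\alpha q$, define the \emph{defect}
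\begin{equation}\label{eq:defect}
\dfc(V):=q^{-1/2}\,\|U\one_V+\one_V-\alpha\one\|=2q^{-1/2}\dist(\one_V,\cE).
\end{equation}
The second equality follows by expanding $\one_V$ in the characters $\psi_a$.

The number of edges of $P_q$ between disjoint sets $X$ and $Y$ is
\begin{equation}\label{eq:mixing}
e(X,Y)=\tfrac12|X||Y|+\tfrac12\sqrt q\,\langle\one_X,U\one_Y\rangle=\tfrac12|X||Y|+O(q^{3/2}).
\end{equation}
This leads to the usual eigenvalue bound for cuts, which we record together with its error terms.

\begin{proposition}\label{prop:identity}
Let $\Pi=(V_1,\dots,V_r)$ be a partition of $\F_q$ with $|V_i|=\alpha_iq$. Then
\[
e(P_q;\Pi)=\frac{q^2+q^{3/2}}4\left(1-\frac1r-\sum_{i=1}^r\Big(\alpha_i-\frac1r\Big)^2\right)-\frac{q^{3/2}}8\sum_{i=1}^r\dfc(V_i)^2 .
\]
\end{proposition}

\begin{proof}
Let $|V|=\alpha q$ and $f:=\one_V-\alpha\one$. We have $\|Uf\|^2=\|f\|^2=\alpha(1-\alpha)q$ and $\|Uf+f\|^2=q\dfc(V)^2$. Thus $\langle f,Uf\rangle=\frac12q\dfc(V)^2-\alpha(1-\alpha)q$. Since $\langle\one_V,U(\one-\one_V)\rangle=-\langle f,Uf\rangle$, equation \eqref{eq:mixing} gives
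\[
e(V,\F_q\setminus V)=\tfrac12\alpha(1-\alpha)(q^2+q^{3/2})-\tfrac14q^{3/2}\dfc(V)^2 .
\]
Now sum over the parts, divide by two, and use $\sum_i\alpha_i^2=\frac1r+\sum_i(\alpha_i-\frac1r)^2$.
\end{proof}

A uniformly random partition shows that
\begin{equation}\label{eq:trivial}
b_r(P_q)\ge\Big(1-\frac1r\Big)\frac{q(q-1)}4 .
\end{equation}
Call a partition \emph{balanced} if every part has at least $q/(2r)$ vertices. Comparing \eqref{eq:trivial} with Proposition~\ref{prop:identity} yields the following.

\begin{corollary}\label{cor:balanced}
Every partition that is not balanced has gap at least $q^2/(20r^2)$.
\end{corollary}

The remaining facts concern neighborhoods.

\begin{lemma}\label{lem:few}
If $W\subseteq\F_q$ and $|W|\ge12$, then at most $16q/|W|$ vertices of $P_q$ have fewer than $|W|/3$ neighbors in $W$.
\end{lemma}

\begin{proof}
A vertex $x$ has $\frac12\big(|W|-\one_W(x)+\sqrt q\,(U\one_W)(x)\big)$ neighbors in $W$. If this is less than $|W|/3$, then $\sqrt q\,|(U\one_W)(x)|\ge|W|/4$. The claim follows from $\|U\one_W\|^2\le|W|$.
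\end{proof}

A pair of distinct vertices is \emph{poor} for $\Pi$ if some part of $\Pi$ contains fewer than $cq$ of their common neighbors in $P_q$. Thus Theorem~\ref{thm:cuts}(b) asserts that partitions of small gap have no poor pairs.

\begin{corollary}\label{cor:poor}
A balanced partition has $O(q)$ poor pairs.
\end{corollary}

\begin{proof}
Fix a part $V_j$. By Lemma~\ref{lem:few}, all but $O(1)$ vertices $x$ have at least $|V_j|/3$ neighbors in $V_j$. For each such $x$, the same lemma shows that all but $O(1)$ vertices $y$ are adjacent to at least $|V_j|/9\ge cq$ of these neighbors.
\end{proof}

\begin{corollary}\label{cor:copies}
For every $\beta>0$ there is $\mu>0$ such that the following holds. If $W_1,\dots,W_r\subseteq\F_q$ are disjoint sets of at least $\beta q$ vertices each, then $P_q$ contains at least $\mu q^2$ edge-disjoint copies of $K_r(\ell)$ whose $i$-th class lies in $W_i$ for every $i$.
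\end{corollary}

\begin{proof}
Put $k:=r\ell$ and $\beta':=3^{-k}\beta$. We pick $\ell$ vertices from each $W_i$, one vertex at a time. Each new vertex is required to be adjacent to at least a third of each of the $r$ current sets, and we then intersect all these sets with its neighborhood. The sets always keep at least $\beta'q$ elements, so by Lemma~\ref{lem:few} there are at least $\beta'q/2$ choices at each step. This gives at least $(\beta'q/2)^k$ labeled copies of $K_r(\ell)$. Each shares an edge with at most $k^4q^{k-2}$ labeled copies, so a greedy selection proves the claim with $\mu=(\beta'/2)^k/k^4$.
\end{proof}

\section{Reducing to a Near-Optimal Partition}\label{sec:reduction}

Let $F$ be an $H$-free subgraph of $P_q$. We fix a partition $\Pi_F$ into $r$ parts that maximizes $e(F;\Pi_F)$. In the terminology of~\cite{BPS}, the edges of $F$ inside the parts are \emph{horizontal}, and the edges of $P_q$ across $\Pi_F$ that do not belong to $F$ are \emph{missing}. We denote these two sets by $I$ and $M$. By definition,
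\begin{equation}\label{eq:account}
e(F)=b_r(P_q)-\gap(\Pi_F)-|M|+|I|.
\end{equation}
We shall show that $\Pi_F$ has gap $O(q)$ whenever $F$ is nearly extremal. The first step is a standard use of the regularity lemma, as in Erd\H{o}s, Frankl and R\"odl~\cite{EFR}.

\begin{lemma}\label{lem:templates}
For every fixed $d>0$ there is a family $\cC$ of $2^{O(q)}$ subgraphs of $P_q$ with the following properties.
\begin{itemize}
\item[(a)] Every $H$-free subgraph of $P_q$ has all but at most $dq^2$ of its edges in some $C\in\cC$.
\item[(b)] Every $C\in\cC$ can be made $r$-partite by deleting at most $(1-\frac1r)\frac{q^2}4-e(C)+O(q^{3/2})$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
Szemer\'edi's regularity lemma and the embedding lemma (see~\cite{KS}) provide a constant $k_0=k_0(d,H)$ with this property. For every $H$-free graph $F$ on $\F_q$, there are $k\le k_0$ disjoint vertex sets $X_1,\dots,X_k$ of a common size $m$ and a $K_{r+1}$-free graph $R$ on $\{1,\dots,k\}$, such that all but $dq^2$ edges of $F$ join $X_i$ to $X_j$ for some edge $ij$ of $R$. For each choice of such sets and such a graph $R$, put into $\cC$ the graph $C$ of all edges of $P_q$ that join $X_i$ to $X_j$ for some edge $ij$ of $R$. Then $|\cC|=2^{O(q)}$, and (a) holds.

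By \eqref{eq:mixing}, each edge of $R$ accounts for $m^2/2+O(q^{3/2})$ edges of $C$. By a theorem of F\"uredi~\cite{Fur}, a $K_{r+1}$-free graph $R$ on $k$ vertices can be made $r$-partite by deleting at most $(1-\frac1r)\frac{k^2}2-e(R)$ edges. Deleting the corresponding edges of $C$ proves (b), as $km\le q$.
\end{proof}

Given a partition $\Pi=(V_1,\dots,V_r)$, call a graph \emph{$\beta$-rich} for $\Pi$ if, for all $W_i\subseteq V_i$ with $|W_i|\ge\beta q$, it contains a copy of $K_r(\ell)$ whose $i$-th class lies in $W_i$ for every $i$. This property depends only on the edges across $\Pi$.

\begin{lemma}\label{lem:rich}
Let $0<\beta\le c$, and let $F\subseteq P_q$ be $H$-free. Suppose that $\Pi_F$ is balanced and that $F$ is $\beta$-rich for $\Pi_F$. Then
\begin{itemize}
\item[(a)] every vertex lies in fewer than $\beta q$ horizontal edges;
\item[(b)] for every horizontal edge $xy$ inside $V_i$ there is $j\ne i$ such that $x$ and $y$ have fewer than $\beta q$ common $F$-neighbors in $V_j$.
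\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $v$ violates (a). Moving $v$ to another part cannot increase $e(F;\Pi_F)$, so $v$ has at least $\beta q$ $F$-neighbors in every part. These $r$ sets of neighbors span a copy of $K_r(\ell)$ in $F$, which together with $v$ contains $H$.

Suppose that $xy$ violates (b). Let $W_i:=V_i\setminus\{x,y\}$, and for $j\ne i$ let $W_j$ consist of the common $F$-neighbors of $x$ and $y$ in $V_j$. These sets span a copy of $K_r(\ell)$ in $F$, which together with $x$ and $y$ contains $H$.
\end{proof}

We can now compare the horizontal edges with the missing ones.

\begin{lemma}\label{lem:smallgap}
Let $F\subseteq P_q$ be $H$-free with $e(F)\ge b_r(P_q)-q$. Let $I'$ be the set of horizontal edges that are not poor for $\Pi_F$. Then
\[
\gap(\Pi_F)=O(q)\qquad\text{and}\qquad |I'|\le|M|/10 .
\]
Furthermore, if $I'\ne\emptyset$, then $|M|\ge cq/3$.
\end{lemma}

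\begin{proof}
Fix $d>0$, and let $C$ be the graph that Lemma~\ref{lem:templates}(a) provides for $F$. By \eqref{eq:trivial}, we have $e(C)\ge(1-\frac1r)\frac{q^2}4-dq^2-2q$. So Lemma~\ref{lem:templates}(b) shows that $F$ can be made $r$-partite by deleting $3dq^2$ edges. Since $d$ is arbitrary, $|I|=o(q^2)$. Equation \eqref{eq:account} gives
\begin{equation}\label{eq:compare}
\gap(\Pi_F)+|M|\le|I|+q,
\end{equation}
so both terms on the left are $o(q^2)$. Hence $\Pi_F$ is balanced by Corollary~\ref{cor:balanced}, and $F$ is $\beta$-rich for $\beta:=c/60$ by Corollary~\ref{cor:copies}.

Let $B$ be the set of vertices that lie in at least $cq/3$ missing edges. Then $|B|\le6|M|/(cq)$. If $xy\in I'$, then Lemma~\ref{lem:rich}(b) implies that at least $(c-\beta)q$ missing edges meet $\{x,y\}$. So $x$ or $y$ belongs to $B$, which proves the last assertion. By Lemma~\ref{lem:rich}(a),
\[
|I'|\le\beta q\,|B|\le|M|/10 .
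\]
Finally, $|I|\le|I'|+O(q)$ by Corollary~\ref{cor:poor}. Substituting into \eqref{eq:compare}, we get $\gap(\Pi_F)=O(q)$.
\end{proof}

\section{On the Structure of Near-Optimal Partitions}\label{sec:cuts}

Theorem~\ref{thm:cuts} follows from two lemmas. The first constructs a partition whose parts have small defect. We take a sum of many characters from $\cE$, chosen so that their products also lie in $\cE$, and split $\F_q$ according to the value of this sum. The product in the proof is the device that Salem and Zygmund~\cite{SZ} used for lacunary trigonometric series.

\begin{lemma}\label{lem:construction}
There is a partition $(V_1,\dots,V_r)$ of $\F_q$ with $\big||V_i|-q/r\big|<1$ and $\dfc(V_i)=o(1)$ for all $i$.
\end{lemma}

\begin{proof}
We first choose the frequencies. We claim that, for fixed $m$ and large $q$, there are $a_1,\dots,a_m\in\F_q$ such that
\begin{equation}\label{eq:sums}
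\sum_{j=1}^m\sigma_ja_j\in L\qquad\text{for every non-zero }\sigma\in\{-1,0,1\}^m .
\end{equation}
Indeed, suppose that $a_1,\dots,a_{j-1}$ have been chosen. Let $A$ be the set of all their combinations with coefficients in $\{-1,0,1\}$, including $0$. Lemma~\ref{lem:weil} provides $a_j$ with $a_j+A\subseteq L$. As $A=-A$ and $L=-L$, we also have $-a_j+A\subseteq L$. This proves the claim.

We may therefore assume that \eqref{eq:sums} holds with some $m=m(q)$ tending to infinity. Since $0\notin L$ and $q$ is odd, the $2m$ elements $\pm2a_j$ are distinct.

In this proof we write $\|\varphi\|_*:=q^{-1/2}\|\varphi\|$, which is the $L^2$-norm for the uniform probability measure on $\F_q$. Define the real functions
\[
Y_j:=\frac{\psi_{a_j}+\psi_{-a_j}}{\sqrt{2m}},\qquad Z:=\sum_{j=1}^mY_j,\qquad
W:=\sum_{j=1}^mY_j^2=1+\frac1{2m}\sum_{j=1}^m(\psi_{2a_j}+\psi_{-2a_j}).
\]
Then $|Y_j|\le\sqrt{2/m}$ and $0\le W\le2$. By orthogonality of characters, $\|W-1\|_*=(2m)^{-1/2}$.

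Fix $\tau\in\mathbb R$, and consider
\[
R_\tau:=\prod_{j=1}^m(1+\mathrm i\tau Y_j).
\]
Expanding the product and using \eqref{eq:sums}, we see that $R_\tau-1$ is a linear combination of characters $\psi_a$ with $a\in L$. So $R_\tau$ lies in $\cE$ and has mean $1$. On the other hand, $\log(1+\mathrm iw)=\mathrm iw+w^2/2+O(|w|^3)$ for small real $w$, and $\sum_j|Y_j|^3=O(m^{-1/2})$. Hence, uniformly on $\F_q$,
\[
e^{-\tau^2/2}R_\tau=e^{\mathrm i\tau Z}\exp\big(\tau^2(W-1)/2+O(m^{-1/2})\big).
\]
Because $W$ is bounded, it follows that
\begin{equation}\label{eq:riesz}
\big\|e^{\mathrm i\tau Z}-e^{-\tau^2/2}R_\tau\big\|_*=O\big(\|W-1\|_*+m^{-1/2}\big)=o(1).
\end{equation}

This has two consequences. First, the mean of $e^{\mathrm i\tau Z}$ tends to $e^{-\tau^2/2}$ for every $\tau$, so $Z$ converges in distribution to a standard normal variable $N$. Second, if $p$ is a fixed finite linear combination of functions $z\mapsto e^{\mathrm i\tau z}$, then $p(Z)$ has distance $o(1)$ from $\cE$ in the norm $\|\cdot\|_*$.

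Let $J\subseteq\mathbb R$ be an interval, and let $\eta>0$. By the uniqueness theorem for Fourier transforms, such combinations $p$ are dense in $L^2$ of the Gaussian measure. Choose $p$ with $\mathbb E\,|\one_J(N)-p(N)|^2<\eta^2$. The function $|\one_J-p|^2$ is bounded and has at most two discontinuities, so $\|\one_J(Z)-p(Z)\|_*<\eta$ for large $q$. By \eqref{eq:defect}, the set $Z^{-1}(J)$ has defect at most $2\eta+o(1)$. As $\eta$ is arbitrary, its defect is $o(1)$.

Now split $\mathbb R$ into $r$ intervals of Gaussian measure $1/r$. Their preimages under $Z$ partition $\F_q$ into sets of size $q/r+o(q)$ and defect $o(1)$. We equalize the sizes by moving $o(q)$ vertices. By \eqref{eq:defect}, this changes each defect by $o(1)$.
\end{proof}

The second lemma is a kind of uncertainty principle. A fractional linear substitution that sends $x$ and $y$ to $0$ and $\infty$ turns the problem into one about a convolution operator on $\F_q^*$, whose eigenvalues are the numbers $\lambda_\rho$. If a set of small defect avoided the common neighborhood of $x$ and $y$, we would obtain a function with Fourier coefficients of size about $1/|\lambda_\rho-s|$, up to a constant factor, for some $s\in\{\pm1\}$. Too many of the $\lambda_\rho$ are close to $s$ for this to be compatible with Parseval's identity.

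\begin{lemma}\label{lem:uncertainty}
Let $V\subseteq\F_q$ satisfy $|V|=q/r+o(q)$ and $\dfc(V)=o(1)$, and let $x,y\in\F_q$ be distinct. Then $x$ and $y$ have at least $q/(256r^3)-o(q)$ common neighbors in $V$.
\end{lemma}

\begin{proof}
Put $g:=\one_V$, $\alpha:=|V|/q$ and $\zeta:=Ug+g-\alpha\one$. By assumption, $\|\zeta\|=o(\sqrt q)$. Let
\[
V^+:=\{z\in V:\chi(z-x)\chi(z-y)=1\}.
\]
We proceed in four steps.

\medskip\noindent{\bf (i) It suffices to bound $|V^+|$.}\quad
We have
\[
\Big|\sum_{z\in V}\chi(z-x)\Big|=\sqrt q\,|(Ug)(x)|\le\sqrt q\,(\|\zeta\|+1)=o(q),
\]
and likewise for $y$. Each element of $V^+$ is adjacent either to both of $x$ and $y$ or to neither. The numbers of elements of these two kinds differ by
\[
\frac12\sum_{z\in V\setminus\{x,y\}}\big(\chi(z-x)+\chi(z-y)\big)=o(q).
\]
So $V$ contains $|V^+|/2+o(q)$ common neighbors, and it is enough to prove that
\begin{equation}\label{eq:goal}
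|V^+|\ge\frac q{128r^3}-o(q).
\end{equation}

\medskip\noindent{\bf (ii) A change of variables.}\quad
Let $s:=\chi(y-x)\in\{\pm1\}$. The map
\[
z(u):=y+\frac{y-x}{u-1}
\]
is a bijection from $\F_q^*\setminus\{1\}$ to $\F_q\setminus\{x,y\}$. It satisfies
\[
\frac{z(u)-x}{z(u)-y}=u\qquad\text{and}\qquad z(u)-z(v)=\frac{(y-x)(v-u)}{(u-1)(v-1)}.
\]
Consequently, for $u,v\in\F_q^*\setminus\{1\}$,
\begin{align}
\chi(z(u)-x)\,\chi(z(u)-y)&=\chi(u),\label{eq:moeb1}\\
\chi(u-v)\,\chi(v-1)&=s\,\chi(u-1)\,\chi(z(u)-z(v)).\label{eq:moeb2}
\end{align}
Define a function $h$ on $\F_q^*$ by
\[
h(u):=\chi(u-1)\,g(z(u))\quad\text{for }u\ne1,\qquad h(1):=-s\alpha\sqrt q .
\]
Then $\|h\|^2\le\alpha q+\alpha^2q\le2\alpha q$. Let $T$ be the submatrix of $U$ with rows and columns indexed by $\F_q^*$. Its operator norm is at most $1$. We claim that
\begin{equation}\label{eq:eigen}
\|Th+sh\|=o(\sqrt q).
\end{equation}

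For $u\ne1$, we separate the term $v=1$ in $(Th)(u)$ and apply \eqref{eq:moeb2} to the others. This gives
\begin{align*}
(Th)(u)&=s\chi(u-1)\Big(q^{-1/2}\sum_{z'\ne x,y}\chi(z(u)-z')g(z')-\alpha\Big)\\
&=s\chi(u-1)\big((Ug)(z(u))-\alpha\big)+O(q^{-1/2}).
\end{align*}
Therefore $(Th+sh)(u)=s\chi(u-1)\zeta(z(u))+O(q^{-1/2})$. For $u=1$ we have
\[
(Th)(1)=q^{-1/2}\,|V\setminus\{x,y\}|=\alpha\sqrt q+O(q^{-1/2})=-sh(1)+O(q^{-1/2}).
\]
Hence $\|Th+sh\|\le\|\zeta\|+O(1)$, which proves \eqref{eq:eigen}.

\medskip\noindent{\bf (iii) A convolution equation.}\quad
Let $D$ be the operator of pointwise multiplication by $\chi$ on $\F_q^*$, and let $\delta_1$ be the indicator function of $\{1\}$. Then
\[
Dh=-h+2h(1)\delta_1+w,
\]
where $w(u):=2h(u)$ if $u\ne1$ and $\chi(u)=1$, and $w(u):=0$ otherwise. By \eqref{eq:moeb1}, we have $\|w\|^2=4|V^+|$. Set $Q:=TD$, so that $Q\delta_1=T\delta_1$. Applying $T$ to the last display yields
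\begin{equation}\label{eq:conv}
Qh-sh=2h(1)\,Q\delta_1+\xi,\qquad\text{where }\xi:=Tw-(Th+sh).
\end{equation}
By \eqref{eq:eigen},
\begin{equation}\label{eq:xi}
\|\xi\|\le2\sqrt{|V^+|}+o(\sqrt q).
\end{equation}

\medskip\noindent{\bf (iv) Passing to Fourier coefficients.}\quad
For a function $\varphi$ on $\F_q^*$ and a multiplicative character $\rho$, put $\widehat\varphi(\rho):=(q-1)^{-1/2}\sum_u\varphi(u)\rho(u)$. This transform preserves the norm. We have
\[
(Q\varphi)(u)=q^{-1/2}\sum_{v\in\F_q^*}\chi(u-v)\chi(v)\varphi(v)=q^{-1/2}\sum_{v\in\F_q^*}\chi(1-u/v)\,\varphi(v),
\]
and so $\widehat{Q\varphi}(\rho)=\lambda_\rho\widehat\varphi(\rho)$, with $\lambda_\rho$ as in \eqref{eq:jacobi}. Thus \eqref{eq:conv} becomes
\begin{equation}\label{eq:fourier}
\frac{2h(1)}{\sqrt{q-1}}\,\lambda_\rho=(\lambda_\rho-s)\,\widehat h(\rho)-\widehat\xi(\rho).
\end{equation}

Let $\theta:=1/(8r)$, and let $\mathcal R$ be the set of non-trivial characters $\rho\ne\chi$ with $|\lambda_\rho-s|\le\theta$. This condition describes an arc of length at least $2\theta$. By Theorem~\ref{thm:jacobi},
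\[
|\mathcal R|\ge(\theta/\pi-o(1))q\ge\theta q/4 .
\]
For $\rho\in\mathcal R$, the left side of \eqref{eq:fourier} has absolute value at least $2\alpha$. Taking Euclidean norms over $\mathcal R$, we obtain
\[
\alpha\sqrt{\theta q}\le2\alpha\sqrt{|\mathcal R|}\le\theta\|h\|+\|\xi\|\le\theta\sqrt{2\alpha q}+\|\xi\|.
\]
Since $\alpha=1/r+o(1)$, this means that
\[
\frac{\|\xi\|}{\sqrt q}\ge\Big(\frac1{\sqrt8}-\frac{\sqrt2}8\Big)r^{-3/2}-o(1)=\frac1{\sqrt{32r^3}}-o(1).
\]
Together with \eqref{eq:xi}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
Proposition~\ref{prop:identity} shows that $b_r(P_q)\le(1-\frac1r)(q^2+q^{3/2})/4$. It also shows that the partition from Lemma~\ref{lem:construction} attains this bound up to $o(q^{3/2})$. This proves (a).

Suppose that (b) fails for every $\eps>0$. Then, along some sequence $q\to\infty$, there are partitions $(V_1,\dots,V_r)$ that have gap $o(q^{3/2})$ and a poor pair. By (a) and Proposition~\ref{prop:identity}, all their parts satisfy $|V_i|=q/r+o(q)$ and $\dfc(V_i)=o(1)$. As $c<1/(256r^3)$, this contradicts Lemma~\ref{lem:uncertainty}.
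\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:count}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F\subseteq P_q$ be $H$-free with $e(F)>b_r(P_q)-q/(1000r^3)$. By Lemma~\ref{lem:smallgap}, the partition $\Pi_F$ has gap $O(q)$. By Theorem~\ref{thm:cuts}(b), it has no poor pairs, so $I'=I$. If $F$ is not $r$-partite, then $I\ne\emptyset$, and Lemma~\ref{lem:smallgap} gives $|M|\ge cq/3$ and $|I|\le|M|/10$. Then \eqref{eq:account} yields
\[
e(F)\le b_r(P_q)-\frac9{10}\cdot\frac{cq}3=b_r(P_q)-\frac q{1000r^3},
\]
a contradiction. The last assertion of the theorem follows because $r$-partite graphs are $H$-free.
\end{proof}

To see that a linear margin is best possible, fix a graph $F_0$ with girth greater than $\ell$ and chromatic number greater than $r$. By Lemma~\ref{lem:weil}, $P_q$ contains a copy of $F_0$. Take a maximum $r$-cut, delete its edges at the vertices of this copy, and add the edges of the copy. The result is $H$-free, is not $r$-partite, and has $b_r(P_q)-O(q)$ edges.

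The counting theorem follows the familiar scheme of~\cite{KPR,PS}, in which atypical graphs are discarded in stages. We write $\ent$ for the binary entropy function. Recall that, for $\eta\le1/2$, a set of size $n$ has at most $2^{\ent(\eta)n}$ subsets of size at most $\eta n$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $b:=b_r(P_q)$, and let $N\ge2^b$ be the number of $r$-partite subgraphs of $P_q$. We show that at most $e^{-cq/100}N$ subgraphs are $H$-free but not $r$-partite.

Choose $\beta\in(0,c/8]$ so small that
\begin{equation}\label{eq:beta}
\ent(\beta)\le\frac c{200r}\qquad\text{and}\qquad 2^{\ent(r^2\beta)}\,r^{r^2\beta}\le e^{c/300}.
\end{equation}
For a partition $\Pi$, let $F_\Pi$ be the random graph that contains each edge of $P_q$ across $\Pi$ independently with probability $1/2$. Edge-disjoint copies of $K_r(\ell)$ appear in $F_\Pi$ independently. So Corollary~\ref{cor:copies} and a union bound over the at most $2^q$ choices of $(W_1,\dots,W_r)$ give a constant $\kappa>0$ such that
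\begin{equation}\label{eq:kappa}
\Pr[F_\Pi\text{ is not $\beta$-rich for }\Pi]\le2^{-\kappa q^2}.
\end{equation}
We may assume that $\kappa\le1/(20r^2)$. Choose $\tau\in(0,1/4)$ with $\ent(2\tau)\le\kappa/2$, and then $d\in(0,\tau/2)$ with $\ent(d)\le\tau/2$. We divide the $H$-free subgraphs $F$ that are not $r$-partite into three classes.

\medskip\noindent{\bf (A) Graphs with more than $2\tau q^2$ horizontal edges.}\quad
Let $C$ be the graph that Lemma~\ref{lem:templates}(a) provides for $F$. We must have $e(C)\le(1-\frac1r)\frac{q^2}4-\tau q^2$. Otherwise $F$ could be made $r$-partite by deleting $(\tau+d)q^2+O(q^{3/2})\le2\tau q^2$ edges. By \eqref{eq:trivial}, the number of graphs in this class is therefore at most
\[
2^{O(q)}\cdot2^{b-\tau q^2}\cdot2^{\ent(d)q^2}=2^{b-\Omega(q^2)}.
\]

\medskip\noindent{\bf (B) Graphs not in (A) such that $\Pi_F$ is not balanced or $F$ is not $\beta$-rich for $\Pi_F$.}\quad
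There are $r^q$ choices for the partition and at most $2^{\kappa q^2/2}$ choices for the horizontal edges. By Corollary~\ref{cor:balanced} and \eqref{eq:kappa}, there are at most $2^{b-\kappa q^2}$ choices for the edges across the partition. So this class also has at most $2^{b-\Omega(q^2)}$ members.

\medskip\noindent{\bf (C) The remaining graphs.}\quad
Lemma~\ref{lem:rich} applies to these. Fix a balanced partition $\Pi$, and let $\nu(\Pi)$ be its number of poor pairs. For a graph $F$ in this class with $\Pi_F=\Pi$, let $k$ be the largest size of a matching that lies inside a single part and consists of horizontal edges that are not poor. We count the graphs with a given value of $k$.

The horizontal edges that are not poor are covered by at most $2rk$ vertices. By Lemma~\ref{lem:rich}(a), the number of choices for $I$ is thus at most
\[
2^{\nu(\Pi)}\big(q\,2^{\ent(\beta)q}\big)^{2rk}.
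\]
Fix $I$ and a matching of size $k$ as above, say inside $V_i$. Let $xy$ be one of its edges, and let $j\ne i$. The number of common $F_\Pi$-neighbors of $x$ and $y$ in $V_j$ is binomial with mean at least $cq/4$. By Chernoff's inequality, it is less than $\beta q\le cq/8$ with probability at most $e^{-cq/32}$. For different edges of the matching, these events depend on disjoint sets of edges. Hence the conclusion of Lemma~\ref{lem:rich}(b) holds for at most a fraction $(re^{-cq/32})^k$ of the $2^{e(P_q;\Pi)}$ choices of the edges across $\Pi$. By \eqref{eq:beta}, and as $\frac1{32}-\frac1{100}>\frac1{50}$, the number of graphs with given $\Pi$ and $k$ is at most
\begin{equation}\label{eq:classC}
2^{e(P_q;\Pi)+\nu(\Pi)}\,e^{-ckq/50}.
\end{equation}

Let $\eps$ be as in Theorem~\ref{thm:cuts}(b), and let $\mathcal P$ be the set of balanced partitions with gap at most $\eps q^{3/2}$. By Corollary~\ref{cor:poor}, the sum of \eqref{eq:classC} over all balanced $\Pi\notin\mathcal P$ and all $k\ge0$ is at most $2^{b-\eps q^{3/2}+O(q)}$. If $\Pi\in\mathcal P$, then $\nu(\Pi)=0$, and hence $k\ge1$ because $I\ne\emptyset$. Altogether, the three classes contain at most
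\begin{equation}\label{eq:total}
2^{b-\Omega(q^{3/2})}+2e^{-cq/50}\sum_{\Pi\in\mathcal P}2^{e(P_q;\Pi)}
\end{equation}
graphs.

\medskip
It remains to compare the last sum with $N$. Consider the pairs $(\Pi,F)$ in which $\Pi\in\mathcal P$, and $F\subseteq P_q$ is $\beta$-rich for $\Pi$ and has all its edges across $\Pi$. By \eqref{eq:kappa}, their number is at least half of the sum.

Let $(\Pi,F)$ and $(\Pi',F)$ be two such pairs, with parts $V_i$ and $V_j'$. Since $V_j'$ is independent in $F$ and $F$ is $\beta$-rich for $\Pi$, each $j$ admits at most one $i$ with $|V_i\cap V_j'|\ge\beta q$. Since $|V_i|\ge q/(2r)\ge r\beta q$, each $i$ admits at least one such $j$. So this relation is a bijection, and after relabeling its parts, $\Pi'$ differs from $\Pi$ in at most $r^2\beta q$ vertices. By \eqref{eq:beta}, each $F$ occurs in at most $r!\,e^{cq/300}$ pairs. Therefore
\[
\sum_{\Pi\in\mathcal P}2^{e(P_q;\Pi)}\le2\,r!\,e^{cq/300}N,
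\]
and \eqref{eq:total} is at most $e^{-cq/100}N$.
\end{proof}

\section{Other pseudorandom graphs}\label{sec:example}

The graph for Proposition~\ref{prop:example} is built in two stages. We first construct a pseudorandom graph with a very stable maximum cut. We then attach an edge whose ends have all their common neighbors on one side of this cut.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Form a set $S$ by including each non-square of $\F_q$ independently with probability $4/\sqrt q$. For $a\ne0$, the sum of $\psi_a$ over all non-squares is $O(\sqrt q)$, so $\sum_{u\in S}\psi_a(u)$ has expectation $O(1)$. Its variance is $O(\sqrt q)$. By Bernstein's inequality and a union bound, we can fix $S$ such that
\[
t:=|S|=(2+o(1))\sqrt q\qquad\text{and}\qquad\max_{a\ne0}\Big|\sum_{u\in S}\psi_a(u)\Big|\le q^{1/3}.
\]

Let $A$ and $B$ be disjoint copies of $\F_q$. Define a graph $G_0$ by placing $P_q$ on $A$ and its complement on $B$, and by joining $u\in A$ to $v\in B$ whenever $u-v$ is a non-zero square or lies in $S$. Let $\mathsf A$ be the adjacency matrix of $G_0$, and put $\sigma_0:=\one_A-\one_B$. The graph $G_0$ is regular, and $\mathsf A\sigma_0=-t\sigma_0$. On the invariant subspace orthogonal to $\one$ and $\sigma_0$, the matrix $\mathsf A$ differs from
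\[
\frac{\sqrt q}2\begin{pmatrix}U&U\\U&-U\end{pmatrix}
\]
by an operator of norm at most $1+q^{1/3}$. So its norm on this subspace is at most $\sqrt{q/2}+1+q^{1/3}\le\sqrt q$.

Encode a bipartition of $G_0$ by a vector $\sigma$ with entries $\pm1$. Its cut has $\frac12e(G_0)-\frac14\langle\sigma,\mathsf A\sigma\rangle$ edges. Changing the sign of $\sigma$ if necessary, we may assume that it differs from $\sigma_0$ in $k\le q$ places. Its component along $\sigma_0$ is $\omega\sigma_0$, where $\omega=1-k/q$. Hence
\[
\langle\sigma,\mathsf A\sigma\rangle-\langle\sigma_0,\mathsf A\sigma_0\rangle\ge2q(1-\omega^2)(t-\sqrt q)\ge k\sqrt q .
\]
So this cut has at least $k\sqrt q/4$ edges fewer than the cut $(A,B)$.

Let $Y_\pm:=\{z\in\F_q:\chi(z(z-1))=\pm1\}$. Since $\sum_z\chi(z(z-1))=-1$, we have $|Y_+|=(q-3)/2$ and $|Y_-|=(q-1)/2$. Let $X$ be obtained from $Y_+$ by removing one element. We form $G$ by adding two adjacent vertices $x$ and $y$ to $G_0$, so that $n=2q+2$. In $A$, both are joined to $X$. In $B$, the vertex $x$ is joined to $Y_+$, and $y$ is joined to $Y_-$.

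Moving $k$ vertices of $G_0$ affects at most $2k$ edges at $x$ and $y$. Therefore every maximum cut of $G$ restricts to $(A,B)$ on $G_0$. Placing both $x$ and $y$ with $A$ adds $|Y_+|+|Y_-|=q-2$ edges to the cut, while the other three placements add $q-2$, $q-3$ and $q-5$ edges. Thus $(A\cup\{x,y\},B)$ is a maximum cut. As $x$ and $y$ have no common neighbor in $B$, we can add the edge $xy$ to it without creating a triangle. This shows that $\ex(G,K_3)>b_2(G)$.

Finally, we check the pseudorandomness conditions. The adjacency matrix of $G$ differs from the constant matrix with entries $1/2$ by an operator of norm $O(\sqrt n)$. Indeed, this holds for $G_0$, and the two extra rows and columns have norm $O(\sqrt n)$. The bound on the eigenvalues follows.

For the degrees and codegrees, encode the neighborhood of each vertex by a vector with entries $\pm1$. Write $\chi_u(z):=\chi(z-u)$. Apart from $O(\sqrt q)$ entries, the vectors of $u\in A$, $v\in B$, $x$ and $y$, restricted to $A$ and to $B$, are respectively
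\[
(\chi_u,\chi_u),\qquad(\chi_v,-\chi_v),\qquad(\chi_0\chi_1,\chi_0\chi_1),\qquad(\chi_0\chi_1,-\chi_0\chi_1).
\]
By Lemma~\ref{lem:weil}, each of these vectors has sum $O(\sqrt q)$, and the vectors of any two distinct vertices have inner product $O(\sqrt q)$. Hence all degrees are $n/2+O(\sqrt n)$, and all codegrees are $n/4+O(\sqrt n)$.
\end{proof}

\end{document}
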